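\documentclass[12pt]{article}
\usepackage{mathptmx}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\I}{\hspace*{1.6em}}

\begin{document}

\title{Oppositely Signed Perfect Matchings in Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
This paper gives a short proof of the theorem of V\'egh and
von Stengel that, from one perfect matching of an Euler
digraph, a perfect matching of opposite sign can be computed
in near-linear time.
A walk through the graph assigns a pointer to each node.
The new matching is read off from these pointers, and its
sign is found by counting the cycles of a permutation.
No alternating cycle has to be recovered from a contracted
graph, and no union-find data structure is needed.
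As a result, the running time improves to linear.

\medskip\noindent
\textbf{Keywords:}
Euler digraph, linear-time algorithm, perfect matching,
Pfaffian orientation.

\medskip\noindent
\textbf{AMS subject classification:} 05C70, 05C85, 90C33
\end{abstract}

\section{Introduction}

A parity argument shows that a second solution to a problem
exists, but it need not find that solution quickly.
An example is given by the perfect matchings of an Euler
graph.
Edmonds (2009) paired them up by an exchange algorithm of the
kind that Lemke and Howson (1964) had used for bimatrix
games.
V\'egh and von Stengel (2015) showed that, for an Eulerian
orientation of the graph, the two matchings in each pair have
opposite {\em sign}.
However, the number of exchanges that lead from one to the
other can be exponential.

The main algorithmic result of V\'egh and von Stengel (2015,
Theorem~12) avoids these long paths.
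Given an Euler digraph $(V,E)$ and a perfect matching, it
finds a perfect matching of opposite sign in time
$O(|E|\cdot\alpha(|V|))$, with the inverse Ackermann
function~$\alpha$.
Their method deletes cycles and contracts nodes until an
alternating cycle of length two appears, and then expands that
cycle recursively.
The implementation and the correctness of the expansion take
up Appendix~B of the arXiv version of their paper.

This paper presents a simpler, self-contained proof of that
theorem, with the better bound $O(|E|)$.
(We neither use nor reprove their parity theorems for
pivoting systems and Euler complexes.)
The proof rests on two observations.
First, a map from nodes to nodes with three simple properties
already determines a matching of opposite sign.
Second, such a map can be built by a walk in the original
graph, during which each node joins a group of other nodes at
most once.

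Section~\ref{s-sign} defines signs and proves the first
observation.
Section~\ref{s-walk} describes the walk and proves the main
Theorem~\ref{t-main}.
In Section~\ref{s-related} we say which ideas are taken from
earlier work, and Section~\ref{s-conclude} poses an open
question.

\section{Signed matchings and pointer maps}
\label{s-sign}

In this section we fix notation and reduce the problem to
that of finding a suitable map on the nodes.

An {\em Euler digraph} is a directed graph $G=(V,E)$ in which
the indegree of each node equals its outdegree.
It has no loops, may have parallel edges, and need not be
connected.
Let $V=\{1,\ldots,m\}$ with $m\ge2$.
A perfect matching with the directed edges
$(v_1,v_2),\ldots,(v_{m-1},v_m)$ defines a {\em list}
$v_1,\ldots,v_m$ of all nodes.
The {\em sign} of the matching is the parity, $1$ or $-1$, of
this list as a permutation of~$V$.
Reordering the edges does not change it.

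Throughout, $M$ is the given perfect matching, and the edges
in $E-M$ are called {\em unmatched}.
We write the edges of $M$ as $(t,t')$, and call $t$ a
{\em tail} and $t'$ a {\em head}.
These two words always refer to~$M$, so each node is either a
tail or a head.

For a map $\rho:V\to V$, we think of $\rho(x)$ as a
{\em pointer} stored at~$x$.
A {\em cycle} of $\rho$ is a set
$\{x,\rho(x),\ldots,\rho^{j-1}(x)\}$ with $j\ge1$ and
$\rho^j(x)=x$.
Distinct cycles are disjoint.
The map $\rho$ need not be a bijection.

\begin{lemma}
\label{l-sign}
Suppose that $\rho:V\to V$ has the following properties.
\begin{itemize}
\item[\rm(a)]
For each tail $t$, there is an edge $(\rho(t'),\rho(t))$
in~$G$.
\item[\rm(b)]
Each tail lies on a cycle of $\rho$ that contains no other
tail.
\item[\rm(c)]
Some cycle of $\rho$ contains no tail.
\end{itemize}
Then from $\rho$ and the edges in {\rm(a)} one obtains, in
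time $O(|V|)$, a perfect matching whose sign is opposite to
that of~$M$.
\end{lemma}

\begin{proof}
Let $X$ be a cycle as in~(c).
As long as $X$ contains a head $t'$ but not its tail~$t$, add
the cycle through $t$ to~$X$.
By~(b), such a step adds no tail other than~$t$.
Hence, if the process stops after $k$ steps, then $X$ consists
of the $2k$ endpoints of $k$ edges of~$M$, and is the disjoint
union of $k+1$ cycles of~$\rho$.
The permutation of $V$ that equals $\rho$ on $X$ and fixes all
other nodes therefore has parity
$(-1)^{2k-(k+1)}=(-1)^{k-1}$.

Apply this permutation to the entries of the list of~$M$, and
then swap the two entries in each of the $k$ pairs from~$X$.
This replaces each such pair $(t,t')$ by
$(\rho(t'),\rho(t))$.
By~(a), the result is the list of a perfect matching, and the
sign has been multiplied by $(-1)^{k-1}(-1)^k=-1$.

All cycles of $\rho$ are found in time $O(|V|)$ by following
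pointers, and $X$ is built by inspecting each of its nodes
once.
\end{proof}

\section{A walk that sets the pointers}
\label{s-walk}

In this section we construct a map $\rho$ as in
Lemma~\ref{l-sign} for an Euler digraph~$G$.
At first no pointers are defined.
The two pointers $\rho(t)$ and $\rho(t')$ are set at the same
time and are never changed.
The tail $t$ is {\em open} before that time and {\em closed}
afterwards.
The pointers that have been set so far group the nodes as
follows.

\begin{definition}
\label{d-cell}
The {\em owner} of a node $x$ is the first tail in the
sequence $x,\rho(x),\rho^2(x),\ldots$, which is continued for
as long as it is defined.
If the sequence has no tail, then $x$ is {\em free}.
The {\em cell} of $x$ is the set of all nodes with the same
owner as~$x$, or $\{x\}$ if $x$ is free.
\end{definition}

Each tail owns itself, so a cell contains at most one tail.
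If $t$ is open, then $t'$ is free, and so are all nodes whose
pointers lead to $t'$ through heads only.
When $t$ is closed with $\rho(t')=u$, these nodes acquire the
owner of~$u$ if $u$ has one, and otherwise stay free.
No other node is affected.
In particular, owners are permanent and cells can only merge.

The algorithm is shown in Figure~\ref{f-walk}.
It leaves the cell of the current node $x$ by an unmatched
edge whenever it can, and records that edge in a list~$P$.
Otherwise it closes a tail.
Initially, all unmatched edges are unused.
An edge remains used when it is deleted from~$P$.

\begin{figure}[hbt]
\centering
\fbox{\begin{tabular}{rl}
{\scriptsize1}& \textbf{for} each tail $s$ that is still open
  when its turn comes\\
{\scriptsize2}& \I $x\leftarrow s'$, \ $P\leftarrow$ empty list\\
{\scriptsize3}& \I \textbf{while} $s$ is open\\
{\scriptsize4}& \I\I $K\leftarrow$ the cell of $x$\\
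{\scriptsize5}& \I\I \textbf{if} some unused unmatched edge
  $(y,z)$ has $y\in K$ \textbf{then}\\
{\scriptsize6}& \I\I\I mark $(y,z)$ as used, append it to $P$,
  \ $x\leftarrow z$\\
{\scriptsize7}& \I\I \textbf{else}\\
{\scriptsize8}& \I\I\I $t\leftarrow$ the tail in $K$, \
  $(u,v)\leftarrow$ the first edge of $P$ with $v\in K$\\
{\scriptsize9}& \I\I\I delete $(u,v)$ and all later edges
  from $P$\\
{\scriptsize10}& \I\I\I $\rho(t')\leftarrow u$, \
  $\rho(t)\leftarrow v$, \ $x\leftarrow t'$
  \quad (this closes $t$)
\end{tabular}}
\caption{The walk that defines the pointer map $\rho$.}
\label{f-walk}
\end{figure}

As an example, let $M=\{(1,2),(3,4)\}$, and let the unmatched
edges be $(2,4)$, $(1,3)$, and two copies of $(4,1)$.
For $s=1$, the walk takes $(2,4)$, $(4,1)$, $(1,3)$ and then
closes~$3$ with $\rho(4)=1$ and $\rho(3)=3$.
Now $\{1,4\}$ is a cell.
After the second copy of $(4,1)$, no unused edge is left.
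The first edge of $P$ that ends in $\{1,4\}$ is $(2,4)$, so
$\rho(2)=2$ and $\rho(1)=4$.
The proof of Lemma~\ref{l-sign} collects the cycles $\{2\}$,
$\{1,4\}$, $\{3\}$ and returns the matching
$\{(2,4),(1,3)\}$, which has sign~$-1$.

The next two lemmas show that line~8 can always be carried
out.
The first is the only place where we use that $G$ is an Euler
digraph.

\begin{lemma}
\label{l-count}
Whenever line~$8$ is reached, $K$ contains an open tail, and
all unmatched edges that end in $K$ have been used.
\end{lemma}

\begin{proof}
By induction, the claim held at all earlier times, so no tail
has been closed twice.
We count {\em departures} from the start node of an edge and
{\em arrivals} at its end node.
Line~2 is an arrival along $(s,s')$.
Line~6 is a departure and then an arrival along $(y,z)$.
Line~10 is a departure along $(t,t')$ and then, unless $t=s$,
an arrival along that edge.
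In this way, each edge carries at most one departure and at
most one arrival.

Arrivals and departures alternate, and each departure is from
the cell of the preceding arrival.
Because cells only merge, the current cell $K$ has seen
exactly one more arrival than departures.
Let $D$ be the sum of the indegrees of the nodes in~$K$, which
is also the sum of their outdegrees.
There have been at most $D$ arrivals in~$K$, and hence at most
$D-1$ departures.
So some edge that starts in $K$ has carried no departure.
The test in line~5 has failed, so this is a matched edge
$(t,t')$, and $t$ is open.
It is the only such edge, because $t$ is the only tail in~$K$.
Thus there have been $D-1$ departures and $D$ arrivals, one
along each edge that ends in~$K$.
\end{proof}

\begin{lemma}
\label{l-walk}
The edge $(u,v)$ in line~$8$ always exists.
The algorithm ends after at most $|E|$ iterations of lines
$4$--$10$, with a map $\rho$ that satisfies {\rm(a)},
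{\rm(b)}, {\rm(c)} of Lemma~\ref{l-sign}.
\end{lemma}

\begin{proof}
Call a node {\em dead} if it has a closed owner.
Let $\sim$ be the equivalence relation generated by
$h\sim\rho(h)$ for the heads $h$ that have a pointer.
Nodes in the same cell are equivalent, and equivalent nodes
have the same owner or are both free.
Write $P=(y_1,z_1),\ldots,(y_n,z_n)$, and let $z_0=s'$ and
$y_{n+1}=x$.
We claim that the following holds whenever line~3 is reached:
\begin{itemize}
\item[(i)]
$z_i\sim y_{i+1}$ and $z_i$ is not dead, for $0\le i\le n$.
\item[(ii)]
No unused unmatched edge ends at a dead node.
\end{itemize}
Initially no node is dead.
Line~2 does not affect~(ii), and it establishes (i) because
$s'$ is free.
Line~6 preserves both conditions, because $y\sim x$ and,
by~(ii), $z$ is not dead.

Consider lines 8--10.
By Lemma~\ref{l-count}, $K$ is the cell of an open tail~$t$.
We have $z_n\in K$ because $z_n\sim x$, and $z_0\notin K$
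because $s'$ is free while $s$ is open.
So the least $j$ with $z_j\in K$ is positive, and
$(u,v)=(y_j,z_j)$ exists.
Since $u\sim z_{j-1}$, the node $u$ is neither dead nor
in~$K$, that is,
\begin{equation}
\label{e-u}
\text{$u$ is free, or its owner is an open tail other
than~$t$.}
\end{equation}
Hence the nodes that become dead in line~10 are exactly those
in~$K$.
So (ii) is preserved by Lemma~\ref{l-count}.
Condition~(i) is preserved because $z_0,\ldots,z_{j-1}$ are
not in~$K$, and the new current node $t'$ satisfies
$t'\sim u\sim z_{j-1}$.
This proves the claim.

Each iteration uses up an unmatched edge or closes a tail, so
there are at most $|E|$ iterations.
At the end all tails are closed, and $\rho$ is defined on all
of~$V$.
Property~(a) holds because $(\rho(t'),\rho(t))$ is the edge
$(u,v)$.
Property~(b) holds because $t$ owns $v=\rho(t)$, so the
pointers lead from $t$ back to $t$ through heads only.
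For~(c), consider the step that closes the last open tail.
By (\ref{e-u}), its node $u$ is free, and so it stays free.
Then $u,\rho(u),\rho^2(u),\ldots$ is an infinite sequence of
heads, which runs into a cycle without a tail.
\end{proof}

It remains to account for the running time, for which arrays
and linked lists suffice.

\begin{theorem}
\label{t-main}
Given an Euler digraph $G=(V,E)$ and a perfect matching $M$
of~$G$, one can compute in time $O(|E|)$ a perfect matching
whose sign is opposite to that of~$M$.
\end{theorem}

\begin{proof}
Note that $|V|=2|M|\le2|E|$.
By Lemmas \ref{l-sign} and~\ref{l-walk}, it suffices to run
the walk in time $O(|V|+|E|)$.
Each node stores its owner, if any, its incoming edges, and
the heads that point to it.
Each cell has a linked list of its nodes and a linked list of
the unused unmatched edges that start in it, both kept at its
tail or at its single free node.
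Each edge stores its position in~$P$, if any.

Lines 4--6 then take constant time.
In line~8, we find $(u,v)$ by inspecting all edges that end
in~$K$.
The sets $K$ that occur there have different owners and are
therefore disjoint, so each edge is inspected at most once.
Each edge is also deleted from $P$ at most once, in line 2
or~9.

In line~10, cells change only if $u$ has an owner.
The nodes that acquire this owner form a tree of pointers with
root~$t'$.
We traverse this tree, record the owner at each of its nodes,
and concatenate the two lists of that node with those of the
cell of~$u$.
This takes constant time per node, and each node acquires an
owner at most once.
\end{proof}

\section{Related work}
\label{s-related}

The closest work is that of V\'egh and von Stengel (2015,
Theorem~12 and Appendix~B), which contains the only earlier
proof of a near-linear bound that we know of.
Our walk is derived from theirs.
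They start at the head of a matched edge, give priority to
unmatched edges, and pair a matched edge with an incoming
``partner'' edge when the search is stuck.
The edge $(u,v)$ in line~8 plays the role of that partner, and
the classes of $\sim$ play the role of their contracted nodes.
The step from a head to the start of its partner edge, which
is our pointer $\rho(t')$, appears in a remark after their
Lemma~15.

Our proof differs in three respects.
First, the additional pointers $\rho(t)$ turn the partner
edges into a permutation of the set~$X$.
The cycle count in Lemma~\ref{l-sign} then replaces their
criterion for sign-switching cycles, the recursive
reconstruction of such a cycle, and the two inductions (their
Lemmas 15 and~16) that justify the reconstruction.
Second, we do not detect cycles of unmatched edges or maintain
a reduced Euler digraph, because Lemma~\ref{l-count} counts in
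the original graph.
Third, the walk never needs to know whether two free nodes are
equivalent.
Only classes that contain a tail are stored, and two such
classes never merge.
This is why the union-find structure and its analysis (Tarjan,
1975) can be dropped.

The comparison of arrivals and departures in
Lemma~\ref{l-count} is the classical argument for Euler tours
(Hierholzer, 1873), applied to cells.
Saving a designated outgoing edge for last is familiar from
van Aardenne-Ehrenfest and de Bruijn (1951).

Casetti, Merschen, and von Stengel (2010) used the algorithm
of Edmonds (1965) to find a second perfect matching, with no
control of its sign.
Merschen (2012) obtained the opposite sign for planar and for
bipartite Euler digraphs, and described exponentially long
exchange paths based on the construction of Morris (1994).
Pant and Singh (2026) consider arbitrary orientations of a
simple graph.
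If two perfect matchings of opposite sign exist, their
randomized algorithm finds such a pair in polynomial time by
evaluating determinants.
It does not give a deterministic or near-linear bound.

\section{Conclusions}
\label{s-conclude}

We end with a question about a larger class of digraphs.
Suppose that $G$ is strongly connected and has a perfect
matching~$M$.
Choose a directed cycle through each edge of~$M$.
The union of these cycles, with multiplicities, is an Euler
digraph on $V$ that contains~$M$.
So Theorem~\ref{t-main} yields a perfect matching of $G$ of
opposite sign (for an algebraic argument for its existence,
see Pant and Singh, 2026).
However, this Euler digraph may have many more edges than~$G$.
Can the opposite sign be reached in linear time in every
strongly connected digraph?

\section*{References}
\begingroup
\small\frenchspacing
\setlength{\parindent}{-2em}
\setlength{\leftskip}{2em}
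\setlength{\parskip}{.4ex}

\noindent\hspace*{-2em}%
Casetti, M. M., J. Merschen, and B. von Stengel (2010),
Finding Gale strings.
Electronic Notes in Discrete Mathematics 36, 1065--1072.

Edmonds, J. (1965),
Paths, trees, and flowers.
Canadian Journal of Mathematics 17, 449--467.

Edmonds, J. (2009),
Euler complexes.
In: Research Trends in Combinatorial Optimization, eds.
W. Cook, L. Lov\'asz, and J. Vygen, Springer, Berlin, 65--68.

Hierholzer, C. (1873),
Ueber die M\"oglichkeit, einen Linienzug ohne Wiederholung und
ohne Unterbrechung zu umfahren.
Mathematische Annalen 6, 30--32.

Lemke, C. E., and J. T. Howson, Jr. (1964),
Equilibrium points of bimatrix games.
Journal of the Society for Industrial and Applied Mathematics
12, 413--423.

Merschen, J. (2012),
Nash Equilibria, Gale Strings, and Perfect Matchings.
PhD Thesis, London School of Economics.

Morris, W. D., Jr. (1994),
Lemke paths on simple polytopes.
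Mathematics of Operations Research 19, 780--789.

Pant, P., and R. Singh (2026),
Pfaffian recognition is in coRP.
arXiv:2610.29817.

Tarjan, R. E. (1975),
Efficiency of a good but not linear set union algorithm.
Journal of the ACM 22, 215--225.

van Aardenne-Ehrenfest, T., and N. G. de Bruijn (1951),
Circuits and trees in oriented linear graphs.
Simon Stevin 28, 203--217.

V\'egh, L. A., and B. von Stengel (2015),
Oriented Euler complexes and signed perfect matchings.
Mathematical Programming 150, 153--178.
Statement numbers and Appendix~B refer to the version of
April~5, 2014, arXiv:1210.4694.

\endgroup
\end{document}
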